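# One coupling suffices: a short proof of the central limit theorem for entropic optimal transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bigot, Cazelles and Papadakis proved that the empirical entropic transport cost on a finite space is asymptotically normal. We give a self-contained half-page proof. If $P$ is the optimal plan for marginals $a,b$, then $P+r\otimes s-a\otimes b$ is a coupling of any nearby marginals $r,s$, and the inequality $\log t\le t-1$ shows that it is optimal up to a quadratic error. No duality theorem and no uniqueness or stability of potentials is needed. Variants of the argument give the chi-squared limit of the Sinkhorn loss and a central limit theorem for unbounded measurable costs on general spaces.

## 1. The theorem and its known proofs

Fix $\varepsilon>0$ and a real matrix $C=(c_{ij})$. In [1], $c_{ij}=d(x_i,x_j)^p$ on a finite metric space. For probability vectors $r,s$, let $U(r,s)$ be the set of nonnegative matrices with row sums $r$ and column sums $s$. Write $H(T|P)=\sum T\log(T/P)$, omitting terms with $T=0$. The entropic cost, called the Sinkhorn divergence in [1], is
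$$
W(r,s)=\min_{T\in U(r,s)}\ \langle C,T\rangle+\varepsilon H(T\,|\,r\otimes s).
$$

Fix probability vectors $a,b$, possibly with zero entries. A pair of *potentials* for $(a,b)$ is any maximizer $(u,v)$ of
$$
D(u,v)=\sum_{i,j}a_ib_j\Big(u_i+v_j-\varepsilon e^{(u_i+v_j-c_{ij})/\varepsilon}\Big).
$$
Maximizers exist. Indeed, the arrays $(u_i+v_j)_{a_ib_j>0}$ form a finite-dimensional vector space, and each bracket is bounded above and tends to $-\infty$ as $|u_i+v_j|\to\infty$. The normalization in [1] shifts $u$ by a constant, which does not affect the theorem.

Let $\hat a,\hat b$ be the empirical distributions of independent i.i.d. samples of sizes $n,m$ from $a,b$. Put $\rho=(1/n+1/m)^{-1/2}$. Limits are taken as $n,m\to\infty$ with $m/(n+m)\to\gamma\in[0,1]$. The one-sample problem is included throughout as the case
$$m=\infty,\qquad \hat b=b,\qquad \rho=\sqrt n,\qquad \gamma=1.$$
Let $G,G'$ be independent centered Gaussian vectors with covariances $\Sigma(a)=\operatorname{diag}(a)-aa^{\top}$ and $\Sigma(b)$.

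**Theorem 1** (the main theorem of [1]). *For every $a,b$ and every pair of potentials $(u,v)$,*
$$
W(\hat a,\hat b)-W(a,b)=\langle u,\hat a-a\rangle+\langle v,\hat b-b\rangle+O_P(\rho^{-2}), \tag{1}
$$
*and*
$$
\rho\,\big(W(\hat a,\hat b)-W(a,b)\big)\ \Longrightarrow\ \sqrt\gamma\,\langle G,u\rangle+\sqrt{1-\gamma}\,\langle G',v\rangle. \tag{2}
$$

In the numbering of the arXiv version of [1], (2) is Theorem 2.5. Theorem 2.6 is (1) with the weaker remainder $o_P(\rho^{-1})$.

### Known proofs

The proofs I know follow one of five routes.

1. **Continuity of potentials.** The proof in [1] applies the delta method after importing two facts from [2]: the Gâteaux derivative of $W$, and the continuity of the potentials in the marginals. These rest on duality, compactness and uniqueness of potentials. A general framework based on the delta method is developed in [3].
2. **Convex analysis.** After the marginal entropies are removed, strong duality identifies the subgradients of the cost with dual solutions. These are unique up to constants, and a convex function with a unique subgradient is differentiable; see [4, 5]. The delta method then applies. This is the shortest earlier route I know on finite spaces.
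3. **The implicit function theorem.** One inverts the linearized optimality conditions [6]. See [7] for countable spaces.
4. **The Efron–Stein inequality.** This is combined with convergence of the empirical potentials and a separate bias estimate. It covers the quadratic cost with sub-Gaussian marginals [8, 9] and, more recently, general regularizers [10].
5. **Strong concavity of the dual.** Uniform bounds on the empirical potentials give strong concavity and a bias of order $1/n$ [11]. Building on this, [12] proves the central limit theorem for all bounded measurable costs.

### What is new

Each route above needs a uniqueness, stability or curvature property of the optimizers. The proof in Section 2 needs none of these, and it uses neither strong duality nor a differentiability theorem. Its inputs are the equation $\nabla D(u,v)=0$, the inequality $\log t\le t-1$, and the classical limit theorems for sample means. The perturbed transport problem is never solved.

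**Section 2 is the whole proof of Theorem 1.** Section 3 derives the results of [1] on the Sinkhorn loss and the bootstrap from the same identity. Section 4 extends the method to general spaces. There it recovers the cost theorem of [12] and covers a class of unbounded measurable costs, a case that [12] leaves open. To my knowledge, these proofs and that extension are new. The regime $\varepsilon\to0$, also discussed in [1], is not treated here.

Two underlying ideas are classical. One is to rewrite entropic transport as an entropy projection [13]. The other is to control a value function through a feasible perturbation of its optimizer, as in the envelope theorem of Benveniste and Scheinkman [14].

## 2. Proof of Theorem 1

Points of weight zero are almost surely never sampled, and the corresponding coordinates of $G,G'$ vanish. Delete those rows and columns, so that $a,b>0$.

**An identity.** The equation $\nabla D(u,v)=0$ says that the positive matrix
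$$P_{ij}=a_ib_j\,e^{(u_i+v_j-c_{ij})/\varepsilon}$$
belongs to $U(a,b)$. Whenever $T\in U(r,s)$ and $T_{ij}>0$, the definition of $P$ gives
$$
c_{ij}+\varepsilon\log\frac{T_{ij}}{r_is_j}=u_i+v_j+\varepsilon\Big(\log\frac{T_{ij}}{P_{ij}}-\log\frac{r_i}{a_i}-\log\frac{s_j}{b_j}\Big).
$$
Multiply by $T_{ij}$, sum, and minimize over $T$. With $J(r,s)=\min_{T\in U(r,s)}H(T|P)$, this gives
$$
W(r,s)=\langle u,r\rangle+\langle v,s\rangle+\varepsilon\big(J(r,s)-H(r|a)-H(s|b)\big). \tag{3}
$$

**The three entropies are quadratically small.** The inequality $\log t\le t-1$, applied to a ratio and to its reciprocal, gives
$$
t-t_0\ \le\ t\log\frac t{t_0}\ \le\ t-t_0+\frac{(t-t_0)^2}{t_0}\qquad(t\ge0,\ t_0>0). \tag{4}
$$
Summing, we get $0\le H(q|q_0)\le\sum(q-q_0)^2/q_0$ for probability vectors $q$ and $q_0>0$.

Put $\delta=\|r-a\|_\infty+\|s-b\|_\infty$. Then $H(r|a)$ and $H(s|b)$ are $O(\delta^2)$. The matrix
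$$
T=P+r\otimes s-a\otimes b
$$
has marginals $r,s$, and $|T_{ij}-P_{ij}|\le\delta$. So $T\in U(r,s)$ as soon as $\delta\le\min P_{ij}$, and then
$$0\le J(r,s)\le H(T|P)\le\delta^2\sum_{i,j}P_{ij}^{-1}.$$
In particular, all three entropies vanish at $(r,s)=(a,b)$. Hence (3) yields
$$
W(r,s)-W(a,b)=\langle u,r-a\rangle+\langle v,s-b\rangle+O(\delta^2)\qquad(\delta\to0). \tag{5}
$$

**Conclusion.** For $(r,s)=(\hat a,\hat b)$, Chebyshev's inequality gives $\delta=O_P(\rho^{-1})$, so (5) implies (1). The two linear terms are independent centered sample means, with variances $u^\top\Sigma(a)u/n$ and $v^\top\Sigma(b)v/m$. Since $\rho^2/n\to\gamma$ and $\rho^2/m\to1-\gamma$, the scalar central limit theorem gives (2). ∎

## 3. The Sinkhorn loss

Let $C$ be square. The Sinkhorn loss is
$$\overline W(r,s)=W(r,s)-\tfrac12W(r,r)-\tfrac12W(s,s).$$

### 3.1 The Gaussian limit and the bootstrap

Let superscripts indicate the marginals to which potentials belong, and put
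$$\bar u=u^{ab}-\tfrac12(u^{aa}+v^{aa}),\qquad \bar v=v^{ab}-\tfrac12(u^{bb}+v^{bb}).$$

**Corollary 2** ([1, Theorems 2.7 and 3.2]). *Statements (1) and (2) hold with $\overline W,\bar u,\bar v$ in place of $W,u,v$. Moreover, let $a^*,b^*$ be the empirical distributions of bootstrap samples of sizes $n,m$. Given the data, the law of $\rho\big(\overline W(a^*,b^*)-\overline W(\hat a,\hat b)\big)$ converges to the same Gaussian limit, in probability for the bounded Lipschitz metric.*

*Proof.* Apply the deterministic expansion (5) at $(a,b)$, $(a,a)$ and $(b,b)$. This gives (5) for $\overline W,\bar u,\bar v$, and hence the first claim.

The resamples also lie within $O_P(\rho^{-1})$ of $a,b$ and are carried by their supports. Subtracting two expansions gives
$$
\rho\big(\overline W(a^*,b^*)-\overline W(\hat a,\hat b)\big)=\rho\langle\bar u,a^*-\hat a\rangle+\rho\langle\bar v,b^*-\hat b\rangle+R,\qquad R=o_P(1).
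$$
Given the data, the linear part is a sum of independent centered terms that are uniformly $O(\rho^{-1})$. Its variance converges almost surely to $\gamma\operatorname{Var}_a\bar u+(1-\gamma)\operatorname{Var}_b\bar v$, so Lindeberg's theorem applies. The remainder moves the conditional law by at most $\mathbb E[\min(|R|,2)\mid\text{data}]$, which tends to zero in mean. ∎

### 3.2 The null hypothesis

Let $a=b$ and let $C$ be symmetric. Restrict everything to the support of $a$. Since $D$ is concave and symmetric, we may replace both potentials by their average. Then $u=v$ and $P$ is symmetric.

The Markov matrix $K_{ij}=P_{ij}/a_i$ is self-adjoint on $L^2(a)$. Choose an orthonormal eigenbasis $\mathbf 1,\phi_1,\dots,\phi_d$, with eigenvalues $1,\kappa_1,\dots,\kappa_d$. Each $\phi_k$ changes sign and $K$ has positive entries, so $\|K\phi_k\|_\infty<\|\phi_k\|_\infty$. Thus $|\kappa_k|<1$, and we can set
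$$\lambda_k=\frac{\varepsilon\kappa_k}{1-\kappa_k^2}.$$
Angle brackets still denote the Euclidean pairing.

**Theorem 3** ([1, Theorems 2.8 and 2.9]). *As $\delta=\|r-a\|_\infty+\|s-a\|_\infty\to0$,*
$$
\overline W(r,s)=\frac12\sum_{k=1}^d\lambda_k\langle\phi_k,r-s\rangle^2+O(\delta^3). \tag{6}
$$
*Consequently, with one or two samples,*
$$\rho^2\,\overline W(\hat a,\hat b)\Longrightarrow\frac12\sum_{k=1}^d\lambda_kZ_k^2,$$
*where the $Z_k$ are independent standard normal variables.*

*Proof.* When (3) is inserted in the definition of $\overline W$, everything except $J$ cancels:
$$
\overline W(r,s)=\varepsilon\big(J(r,s)-\tfrac12J(r,r)-\tfrac12J(s,s)\big). \tag{7}
$$
We compute $J$ to second order by using a better coupling. Let $x_k=\langle\phi_k,r\rangle$ and $y_k=\langle\phi_k,s\rangle$. These are $O(\delta)$, and $r_i=a_i\big(1+\sum_kx_k\phi_k(i)\big)$, with the analogous formula for $s$. Define
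$$
z_{ij}=\sum_k\frac{(x_k-\kappa_ky_k)\,\phi_k(i)+(y_k-\kappa_kx_k)\,\phi_k(j)}{1-\kappa_k^2}=O(\delta).
$$
Since $K\phi_k=\kappa_k\phi_k$, the matrix with entries $P_{ij}(1+z_{ij})$ has marginals $r,s$. It therefore lies in $U(r,s)$ for small $\delta$, and $\sum Pz=0$.

Because $z$ is a function of $i$ plus a function of $j$, the number $Q=\langle T,z\rangle$ is the same for all $T\in U(r,s)$. Computing it once from $T=P(1+z)$ and once from the marginals gives
$$
Q=\sum Pz^2=\sum_k\frac{x_k^2-2\kappa_kx_ky_k+y_k^2}{1-\kappa_k^2}.
$$
Now use the left half of (4), with $t=T_{ij}$ and $t_0=P_{ij}e^{z_{ij}}$, for a lower bound. Use the coupling $P(1+z)$ for an upper bound. Together they give
$$
Q+1-\sum Pe^{z}\ \le\ J(r,s)\ \le\ \sum P(1+z)\log(1+z).
$$
By Taylor's formula both sides equal $Q/2+O(\delta^3)$. Substitution in (7) gives (6), because
$$x^2-2\kappa xy+y^2-(1-\kappa)x^2-(1-\kappa)y^2=\kappa(x-y)^2.$$

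Finally, for $X\sim a$ the vector $(\phi_k(X))_k$ is centered with identity covariance. Hence $(\rho\langle\phi_k,\hat a-\hat b\rangle)_k\Longrightarrow(Z_k)_k$, while $\rho^2\delta^3\to0$ in probability. ∎

For smooth costs on compact subsets of Euclidean space, null limits were obtained in [15, 16]. The quadratic form in (6) is the finite case of the Hessian formula in [17]. Those works obtain it by linearizing the potentials.

**Agreement with the statement in [1].** The weights in [1] are described through Hessians. By (6), the Hessian of $\overline W$ at $(a,a)$, along the simplex, is
$$
\begin{pmatrix}A&-A\\-A&A\end{pmatrix},\qquad A=\sum_k\lambda_k\phi_k\phi_k^\top.
$$
This is also a second derivative in the classical sense. Indeed, $J$ is convex, and it is differentiable by (3) and by (5) applied at nearby points. Bounding its partial derivatives by difference quotients of step $\delta^{3/2}$ gives $\nabla J=\frac12\nabla Q+O(\delta^{3/2})$.

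The vectors $e_k=\Sigma(a)^{1/2}\phi_k$ are orthonormal, and so are the vectors $\tilde e_k=(\sqrt\gamma\,e_k,-\sqrt{1-\gamma}\,e_k)$. The matrices in Theorems 2.8 and 2.9 of [1] are $\sum\lambda_ke_ke_k^\top$ and $\sum\lambda_k\tilde e_k\tilde e_k^\top$. Their eigenvalues are the $\lambda_k$ together with zeros, so the limits agree.

Two details of the statements in [1] need comment.

- Theorem 2.9 assumes that a Schur complement of the Hessian is nonsingular. We do not need this assumption. In fact that complement is zero at $(a,a)$ whenever it is defined.
- Theorem 2.8 calls the weights nonnegative. By the definition of $P$, this holds exactly when $(e^{-c_{ij}/\varepsilon})$ is positive semidefinite on the support of $a$. Positivity of this kernel is a hypothesis of the theorem of [2] quoted in [1], and it can fail. For the points $0,1,2$, the cost $|x-y|^3$ and $e^{-1/\varepsilon}=0.9$, the vector $(1,-2,1)$ gives $6-8(0.9)+2(0.9)^8<0$. Theorem 3 holds in either case.

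## 4. General spaces and unbounded costs

Nothing above depends on this section. Let $\mu,\nu$ be Borel probability measures on Polish spaces, and let $c\ge0$ be a finite Borel cost. Define
$$W(r,s)=\inf_\pi\ \int c\,d\pi+\varepsilon H(\pi\,|\,r\otimes s),$$
where $\pi$ ranges over the couplings of $r,s$. Let $\hat\mu,\hat\nu$ be the empirical measures, with the same conventions as before.

**Theorem 4.** *Suppose that $u\in L^2(\mu)$, $v\in L^2(\nu)$, and that*
$$p(x,y)=e^{(u(x)+v(y)-c(x,y))/\varepsilon}$$
*is the $\mu\otimes\nu$-density of a coupling of $\mu,\nu$. If $c,p\in L^2(\mu\otimes\nu)$, then*
$$
W(\hat\mu,\hat\nu)-W(\mu,\nu)=\int u\,d(\hat\mu-\mu)+\int v\,d(\hat\nu-\nu)+o_P(\rho^{-1}).
$$
*Hence $\rho\big(W(\hat\mu,\hat\nu)-W(\mu,\nu)\big)\Longrightarrow N\big(0,\ \gamma\operatorname{Var}_\mu u+(1-\gamma)\operatorname{Var}_\nu v\big)$.*

Since $p$ need not be bounded away from zero, an additive correction could make the coupling negative. We instead shrink $p$ and add a product term, adapting the rounding procedure of [18].

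*Proof.* Write $r=\hat\mu$, $s=\hat\nu$ and $\eta=1/\rho$, and assume $\eta<1$. Unless another measure is shown, double integrals and $L^2$ norms $\|\cdot\|$ refer to $r\otimes s$. Substituting $c=u+v-\varepsilon\log p$ gives
$$
W(r,s)=\int u\,dr+\int v\,ds+\varepsilon R,\qquad R=\inf_q\iint q\log\frac qp,
$$
where $q$ ranges over the densities of couplings of $r,s$. The same formula at $(\mu,\nu)$ has $R=0$, by (4) and the choice $q=p$. So we must show that $R=o_P(\eta)$.

*Marginal errors.* As in [11], consider
$$\alpha(x)=\int p\,ds-1,\qquad\beta(y)=\int p\,dr-1,\qquad\theta=\iint p-1.$$
Under $\mu\otimes\nu$, the function $p-1$ has mean zero in each variable separately. Cross terms therefore vanish when we expand squares. With $V=\operatorname{Var}_{\mu\otimes\nu}p$, this gives
$$\mathbb E\|\alpha\|^2=V/m,\qquad\mathbb E\|\beta\|^2=V/n,\qquad\mathbb E\theta^2=V/(nm).$$
Thus $\|\alpha\|,\|\beta\|=O_P(\eta)$ and $\theta=O_P(\eta^2)$. Also $\|p\|=O_P(1)$. By (4) we have $R\ge-\theta$, so only an upper bound remains.

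*The coupling.* Put
$$\xi=\frac{\alpha^+}{1+\alpha},\qquad\zeta=\frac{\beta^+}{1+\beta},\qquad p'=(1-\eta)(1-\xi)(1-\zeta)\,p.$$
The deficits $f(x)=1-\int p'\,ds$ and $g(y)=1-\int p'\,dr$ are at least $\eta$, and they have a common mean $\tau\ge\eta$. Hence
$$q=p'+w,\qquad w(x,y)=f(x)g(y)/\tau,$$
is the density of a coupling of $r,s$.

*Size of the corrections.* We have $0\le p-p'\le p(\eta+\xi+\zeta)$. Moreover $\int p\,\xi\,ds=\alpha^+$ and $\xi\le\alpha^+$, and likewise for $\zeta$. It follows that
$$
\iint\frac{(p-p')^2}{p}\le3\big(\eta^2(1+\theta)+\|\alpha\|^2+\|\beta\|^2\big)=O_P(\eta^2)
$$
and
$$
f=-\alpha+\int(p-p')\,ds\le\eta+|\alpha|+\int p\,|\beta|\,ds.
$$
By Cauchy–Schwarz, $\|f\|\le\eta+\|\alpha\|+\|p\|\,\|\beta\|=O_P(\eta)$. The same holds for $g$. Therefore $\|w\|=\|f\|\,\|g\|/\tau=O_P(\eta)$.

*Entropy of the coupling.* Pointwise,
$$
q\log\frac qp-q+p\ \le\ \frac{(p-p')^2}{p}+w\log\Big(1+\frac wp\Big). \tag{8}
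$$
Where $q\le p$, this follows from (4) and $p'\le q$. Where $q>p$, the left side is at most $(q-p)\log(q/p)$, and $q\le p+w$.

Next, $1+w/p\le(1+\sqrt\eta/p)\,e^{w/\sqrt\eta}$. Insert this in (8) and integrate:
$$
R\le-\theta+O_P(\eta^2)+\|w\|\,\big\|\log(1+\sqrt\eta/p)\big\|+\|w\|^2/\sqrt\eta .
$$
Since $\log p\in L^2(\mu\otimes\nu)$, dominated convergence gives
$$\mathbb E\big\|\log(1+\sqrt\eta/p)\big\|^2=\iint\log^2(1+\sqrt\eta/p)\,d\mu\,d\nu\longrightarrow0.$$
Hence $R=o_P(\eta)$. ∎

**Corollary 5.** *If $\iint e^{2c/\varepsilon}\,d\mu\,d\nu<\infty$, then there are $u,v$ satisfying the hypotheses of Theorem 4. In particular, the central limit theorem holds for every bounded measurable cost.*

*Proof.* We use the standard existence theorem for potentials [19, Theorem 4.2]: if $0\le c\in L^1(\mu\otimes\nu)$, there are $u\in L^1(\mu)$ and $v\in L^1(\nu)$ for which $p$ is the density of a coupling of $\mu,\nu$. Thus
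$$e^{-u(x)/\varepsilon}=\int e^{(v(y)-c(x,y))/\varepsilon}\,d\nu(y)\qquad\text{for }\mu\text{-a.e. }x. \tag{9}$$
Jensen's inequality gives $u(x)\le\int c(x,y)\,d\nu(y)-\int v\,d\nu$. A second application, with the moment assumption, gives $e^{u/\varepsilon}\in L^2(\mu)$. Similarly $e^{v/\varepsilon}\in L^2(\nu)$. Hence $p\le e^{u/\varepsilon}e^{v/\varepsilon}$ is square integrable.

By (9), $e^{-u/\varepsilon}\le\int e^{v/\varepsilon}d\nu<\infty$. So $u$ is bounded below, and therefore $u\in L^2(\mu)$. The same holds for $v$, and $c\in L^2(\mu\otimes\nu)$ by the moment assumption. Finally, a bounded cost can be made nonnegative by adding a constant. ∎

For example, Corollary 5 applies for every $\varepsilon>0$ to the nonsmooth, unbounded cost $|x-y|$ with sub-Gaussian marginals on Euclidean space. It concerns only the cost, whereas [12] also treats plans. I do not claim that it contains the results for special unbounded costs in [7, 9].
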